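\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\bar\alpha}

\title[Symmetry of the Noumi--Yamada systems]
{Symmetry of the Noumi--Yamada systems\\ via invariants of a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the affine Weyl group symmetry of the higher order
Painlev\'e equations of type $A^{(1)}_l$, by differentiating the invariants of
one reflection. The Hamiltonian form and the symmetry of the $\tau$-functions
are then obtained from matchings of the Dynkin diagram.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a short proof of the theorem of Noumi and
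Yamada \cite{NY2} that their higher order Painlev\'e equations have affine Weyl
group symmetry. A reflection commutes with the derivation as soon as a
generating set of its invariants has invariant derivatives. We choose
generators for which this can be read off at once, for both parities of $l$
together.

\medskip
Let $l=2n$ or $l=2n+1$ with $n\ge1$. The unknown functions $f_j$ and the
constants $\alpha_j$ are indexed modulo $l+1$, and $k=\alpha_0+\cdots+\alpha_l$.
The system of type $A^{(1)}_l$ is
\begin{equation}\label{sys}
f_j'=Q_jf_j+\alpha_jg_j,\qquad Q_j=E_j-E_{j+1}+c_j,
\end{equation}
where $'=d/dt$ and
\begin{align*}
A^{(1)}_{2n}:\quad&E_j=\sum_{r=1}^nf_{j+2r-1},\qquad g_j=1,\qquad c_j=0,\\
A^{(1)}_{2n+1}:\quad&E_j=\sum_{1\le r\le m\le n}f_{j+2r-1}f_{j+2m},\quad
g_j=\sum_{r=0}^nf_{j+2r},\quad c_j=\frac k2-\sum_{r=0}^n\alpha_{j+2r}.
\end{align*}
In the second case the terms with $r=0$ in $c_jf_j$ and $\alpha_jg_j$ cancel,
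and omitting them gives the equations as printed in \cite{NY2}. In both cases
$g_{j+2}=g_j$ and $c_j+c_{j+1}=0$.

In \cite{NY2} the symmetry is verified by a computation with Demazure operators
for each parity. It can also be derived from a Lax pair \cite{No}, from the
transformation law of the Hamiltonian \cite{Na}, or from Adler's transformations
\cite{A} of the periodic dressing chain \cite{VS}. The last approach is the
closest to ours (see Remark \ref{rem}). The use of variables in which a
B\"acklund transformation moves only the parameters goes back at least to
Okamoto \cite{O}.

Section 1 contains the whole proof of the symmetry theorem. The remaining
sections give short proofs of the two other theorems established in \cite{NY2}.
We express the Hamiltonian through matchings in Section 2, pass to canonical
coordinates in Section 3, and lift the symmetry to $\tau$-functions in
Section 4. The theorems, the Hamiltonians and the coordinates are due to Noumi
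and Yamada; our contribution is in the proofs.

\section{Affine Weyl group symmetry}

We regard \eqref{sys}, together with $\alpha_j'=0$, as a derivation of the
rational function field $\BC(\alpha;f)$. Define automorphisms $s_0,\ldots,s_l$
and $\pi$ of this field by
\begin{gather*}
s_i(\alpha_i)=-\alpha_i,\qquad
s_i(\alpha_{i\pm1})=\alpha_{i\pm1}+\alpha_i,\qquad
s_i(f_{i\pm1})=f_{i\pm1}\pm\frac{\alpha_i}{f_i},\\
\pi(\alpha_j)=\alpha_{j+1},\qquad\pi(f_j)=f_{j+1},
\end{gather*}
where $s_i$ fixes the generators not listed. They realize the extended affine
Weyl group $\widetilde W$ of type $A^{(1)}_l$ \cite{NY1}. Of its relations we
need only the evident ones $s_i^2=\pi^{l+1}=1$ and $\pi s_i=s_{i+1}\pi$.

\begin{thm}[{\cite[Theorem 1.2]{NY2}}]\label{main}
For every $l\ge2$, one has $w(\varphi')=w(\varphi)'$ for all
$w\in\widetilde W$ and $\varphi\in\BC(\alpha;f)$.
\end{thm}

Write $s=s_0$, and call an element \emph{invariant} if $s$ fixes it. By the
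definition of $s$, the elements $f_j$ $(j\ne\pm1)$, $\alpha_j$ $(j\ne0,\pm1)$,
$k$, $f_1+f_{-1}$, $g_0$, $g_1$ are invariant, and so are
\[
y_\pm=f_0f_{\pm1}\mp\alpha_{\pm1},\qquad z=f_0(f_1-f_{-1})+\alpha_0 .
\]

\begin{lem}\label{lem}
$(1)$ One has $Q_j+Q_{j+1}=g_jf_{j+1}-g_{j+1}f_j$ for all $j$.

\noindent
$(2)$ The element $R=Q_0-g_0(f_1-f_{-1})$ is invariant.
\end{lem}

\begin{proof}
(1) The left side is $E_j-E_{j+2}$. This telescopes to $f_{j+1}-f_j$ if $l=2n$,
and to $f_{j+1}(g_j-f_j)-f_j(g_{j+1}-f_{j+1})$ if $l=2n+1$.

(2) If $l=2n$, then $R$ involves only $f_2,\ldots,f_{l-1}$. If $l=2n+1$, the
terms of $Q_0$ containing $f_{\pm1}$ add up to $(g_0-f_0)(f_1-f_{-1})$, and the
other terms are invariant except for $-\alpha_0$. Hence $R+z$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The rotation $\pi$ visibly preserves \eqref{sys}, and $s_i=\pi^is\pi^{-i}$, so
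we need only treat $s$. The elements $\varphi$ with $s(\varphi')=s(\varphi)'$
form a subfield containing $\BC(\alpha)$. The invariants
$f_0,y_+,y_-,f_2,\ldots,f_{l-1}$ generate $\BC(\alpha;f)$ over $\BC(\alpha)$.
It is therefore enough to see that their derivatives are invariant.

First, $f_0'=Rf_0+g_0z$ is invariant. Next, Lemma \ref{lem}\,(1) gives
$Q_0+Q_{\pm1}=\pm(g_0f_{\pm1}-g_1f_0)$, so that
\begin{align*}
y_\pm'&=(Q_0+Q_{\pm1})f_0f_{\pm1}+\alpha_0g_0f_{\pm1}+\alpha_{\pm1}g_1f_0\\
&=\pm f_0\bigl(g_0\,f_{\pm1}\,s(f_{\pm1})-g_1y_\pm\bigr).
\end{align*}
This is invariant because $s^2=1$. Finally, the same lemma shows that
\[
Q_2=R-g_0(f_1+f_{-1})+g_1(f_0+f_2)
\]
and that $Q_j+Q_{j+1}$ is invariant for $2\le j\le l-2$. Thus $Q_j$, and with it
$f_j'=Q_jf_j+\alpha_jg_j$, is invariant for $2\le j\le l-1$. (For $l=2$ this
last step is not needed.)
\end{proof}

\begin{rem}\label{rem}
Lemma \ref{lem}\,(1) comes from the dressing chain. For $l=2n$ one can write
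$f_j=v_j+v_{j+1}$ and $Q_j=v_{j+1}-v_j$. Adler's proof by substitution into the
equations for the $v_j$ is then also short, and we save only the change of
variables and the comparison of the transformed equations. The larger saving is
for $l=2n+1$. There the map $v\mapsto f$ is not invertible and forces
$g_0=g_1$, and the passage to \eqref{sys} needs a quadratic constraint on the
$v_j$ and a rescaling of the derivation \cite{T}, or additional Dirac terms
\cite{AGZ}. None of this enters the proof above. Lemma \ref{lem}\,(2) plays a
role similar to the invariance of that constraint, checked in \cite{AGZ}.
\end{rem}

\section{Poisson structure and matchings}

Let $\{\ ,\ \}$ be the $\BC(\alpha)$-bilinear Poisson bracket on
$\BC(\alpha;f)$ for which
\[
\{\varphi,f_j\}=\frac{\partial\varphi}{\partial f_{j-1}}
-\frac{\partial\varphi}{\partial f_{j+1}} .
\]
Put $\ba_j=\alpha_j-\delta_{j,0}k$, and define linear forms $\ep_j$ in $\alpha$,
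indexed modulo $l+1$, by
\[
\ep_{j+1}-\ep_j=\ba_j,\qquad \ep_0+\cdots+\ep_l=0.
\]
In terms of fundamental weights, $\ep_j=\varpi_{j-1}-\varpi_j$ with
$\varpi_0=0$. By comparing consecutive differences and total sums, we see that
$s_i$ $(1\le i\le l)$ interchanges $\ep_i$ with $\ep_{i+1}$ and fixes the other
$\ep_j$, and that
\begin{equation}\label{pie}
\pi(\ep_{j-1})=\ep_j+\delta_{j,1}k-\frac{k}{l+1}.
\end{equation}

The Dynkin diagram is a cycle, and we give the label $j$ to the edge joining the
nodes $j-1$ and $j$. A \emph{matching} is a set $M$ of pairwise disjoint edges.
Let $f[M]$ be the product of the $f_j$ over the nodes not covered by $M$, and
let $\ep(M)=\sum_{j\in M}\ep_j$. For both parities,
\begin{equation}\label{E}
E_j=\sum_{|M|=n,\ j\in M}f[M].
\end{equation}
The \emph{Hamiltonian} of \cite{NY2}, which is indexed there by the sets of
uncovered nodes, is
\begin{equation}\label{h0}
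h_0=\sum_{|M|=n-1}f[M]+\sum_{|M|=n}\ep(M)f[M]+\gamma^2,
\end{equation}
where $\gamma=0$ if $l=2n$, and
$\gamma=\frac12(\alpha_1+\alpha_3+\cdots+\alpha_l)$ if $l=2n+1$.

We study $h_0$ through the polynomial
\[
P=\sum_Mf[M]\prod_{j\in M}\lambda_j,\qquad\lambda_j=\lambda+\ep_j,
\]
in an indeterminate $\lambda$. This is the trace of the transition matrix of the
dressing chain, as computed by Veselov and Shabat \cite{VS} (see also \cite{T}).
The coefficient of $\lambda^{n-1}$ in $P$ is $h_0$ if $l=2n$. If $l=2n+1$, it is
$h_0-\frac12\sum_j\ep_j^2$, because the two matchings with $n+1$ edges have
$\ep(M)=\pm\gamma$.

\begin{prop}\label{inv}
One has $s_i(h_0)=h_0$ for $i=1,\ldots,l$.
\end{prop}

\begin{proof}
It suffices to show $s_i(P)=P$. Fix the edges of $M$ other than $i$ and $i+1$,
and sum over the possible completions. According to which of the nodes $i\pm1$
are already covered, the nodes $i-1,i,i+1$ contribute one of the factors
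\[
f_i,\qquad u=f_{i-1}f_i+\lambda_i,\qquad v=f_if_{i+1}+\lambda_{i+1},\qquad
\frac{uv-\lambda_i\lambda_{i+1}}{f_i}.
\]
Since $s_i$ interchanges $\lambda_i$ and $\lambda_{i+1}=\lambda_i+\alpha_i$, it
fixes all four. It does not affect the other factors.
\end{proof}

\begin{prop}\label{br}
For $j=0,\ldots,l$ one has
\begin{equation}\label{hf}
\{h_0,f_j\}=\bigl(E_j-E_{j+1}+2(-1)^j\gamma\bigr)f_j+\ba_jg_j .
\end{equation}
Consequently $\varphi'=\{h_0,\varphi\}+D\varphi$ for all
$\varphi\in\BC(\alpha;f)$, where
\[
D=k\frac{\partial}{\partial f_0}\quad(l=2n),\qquad
D=kg_0\frac{\partial}{\partial f_0}
-\frac k2\sum_{j=0}^l(-1)^jf_j\frac{\partial}{\partial f_j}\quad(l=2n+1).
\]
\end{prop}

\begin{proof}
Let $P_{a,b}$ be the analogue of $P$ for the path $j+a,\ldots,j+b$, equal to $1$
if the path is empty. Differentiation deletes a node, so
$\{P,f_j\}=P_{0,l-1}-P_{2,l+1}$. Expanding both terms at the end node $j$, we get
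\[
\{P,f_j\}=f_j(P_{1,l-1}-P_{2,l})+(\lambda_{j+1}-\lambda_j)P_{2,l-1}.
\]
The coefficients of $\lambda^{n-1}$ in $P_{1,l-1}$, $P_{2,l}$, $P_{2,l-1}$ are
$E_j$, $E_{j+1}$, $1$ if $l=2n$, and
\[
E_j+\sum_{r=1}^n\ep_{j+2r},\qquad E_{j+1}+\sum_{r=1}^n\ep_{j+2r+1},\qquad
g_j-f_j
\]
if $l=2n+1$. In the latter case $\sum_{r=0}^n\ba_{j+2r}=-2(-1)^j\gamma$ and
$c_j=(-1)^j(2\gamma-k/2)$. This gives \eqref{hf}, and comparison with
\eqref{sys} gives $D$.
\end{proof}

\section{Canonical coordinates and the Hamiltonian system}

For either parity, set
\[
q_i=g_0f_{2i},\qquad p_i=g_0^{-1}(f_1+f_3+\cdots+f_{2i-1})\qquad(i=1,\ldots,n).
\]
We complete these to a birational coordinate system by $x=f_0+\cdots+f_l$ if
$l=2n$, and by $x_0=g_0$, $x_1=g_1$ if $l=2n+1$. Let $H$ be $h_0$ written in
these coordinates, and put
\[
\rho=g_1/g_0,\qquad\beta_i=\alpha_1+\alpha_3+\cdots+\alpha_{2i-1},\qquad
\beta=\ep_2+\ep_4+\cdots+\ep_{2n}.
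\]

\begin{thm}[{\cite[Theorem 3.1]{NY2}}]
The system \eqref{sys} is equivalent to
\[
q_i'=\frac{\partial H}{\partial p_i},\qquad
p_i'=-\frac{\partial H}{\partial q_i}\qquad(i=1,\ldots,n),
\]
together with $x'=k$ if $l=2n$, and $x_0'=kx_0/2$, $x_1'=kx_1/2$ if $l=2n+1$.
With all indices running from $1$ to $n$, the Hamiltonian is
\begin{align*}
A^{(1)}_{2n}:\quad H={}&\Bigl(x-\sum q_i\Bigr)\sum q_ip_i-\sum q_ip_i^2
-\sum_{i<j}q_iq_j(p_i-p_j)\\
&-\sum\beta_iq_i+\sum\alpha_{2i}p_i+\beta x,\\
A^{(1)}_{2n+1}:\quad H={}&\Bigl(x_0^2-\sum q_i\Bigr)\sum q_ip_i(\rho-p_i)
-\sum_{i<j}q_iq_j(p_i-p_j)(\rho+p_i-p_j)\\
&+2\gamma\sum q_ip_i-\rho\sum\beta_iq_i+x_0^2\sum\alpha_{2i}p_i
+\beta x_0x_1+\gamma^2 .
\end{align*}
\end{thm}

\noindent
(The factor $x_0^2$ before $\sum\alpha_{2i}p_i$ is missing from the general
formula in the arXiv version of \cite{NY2}, but is present in its Appendix.)

\begin{proof}
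By the definition of the bracket, the $x$-variables Poisson commute with
everything, $\{p_i,q_j\}=\delta_{i,j}$, and $\{p_i,p_j\}=\{q_i,q_j\}=0$. The
derivation $D$ kills every $q_i$ and $p_i$, and sends $x,x_0,x_1$ to
$k,kx_0/2,kx_1/2$. The equations now follow from Proposition \ref{br}.

It remains to evaluate the two sums in \eqref{h0}, which we call $H_0$ and
$H_1$. The first runs over the increasing sequences of three (resp.\ four) nodes
of alternating parity. With $p_0=0$ and $q_0=g_0f_0$, it equals
\begin{align*}
A^{(1)}_{2n}:\quad&\sum_{0\le i<j\le n}q_iq_j(p_j-p_i)
+\sum_{i=1}^nq_ip_i(p_n-p_i),&q_0&=x-p_n-\sum_{i=1}^nq_i,\\
A^{(1)}_{2n+1}:\quad&\sum_{0\le i<j\le n}q_iq_j(p_j-p_i)(\rho-p_j+p_i),
&q_0&=x_0^2-\sum_{i=1}^nq_i .
\end{align*}
Substituting for $q_0$ gives the first line of each formula. The part of
\eqref{hf} of degree one in $\alpha$ gives
\[
\frac{\partial H_1}{\partial p_i}=2\gamma q_i+g_0^2\alpha_{2i},\qquad
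\frac{\partial H_1}{\partial q_i}=2\gamma p_i-\rho\beta_i .
\]
At $q=p=0$ only the matching $\{2,4,\ldots,2n\}$ contributes to $H_1$, with the
value $\beta x$ (resp.\ $\beta x_0x_1$). This determines the second lines.
\end{proof}

\section{$\tau$-Functions}

Put $h_j=\pi^j(h_0)$. We adjoin indeterminates $\tau_0,\ldots,\tau_l$ to
$\BC(\alpha;f)$, and extend the derivation and the automorphisms by
\[
k\tau_j'=h_j\tau_j,\qquad s_i(\tau_j)=\tau_j\ \ (i\ne j),\qquad
s_j(\tau_j)=f_j\frac{\tau_{j-1}\tau_{j+1}}{\tau_j},\qquad
\pi(\tau_j)=\tau_{j+1}.
\]
This is again an action of $\widetilde W$ \cite{NY1}.

\begin{prop}\label{lap}
One has $2h_0-h_1-h_{-1}=kQ_0$.
\end{prop}

\begin{proof}
The sums $\sum_{|M|=n-1}f[M]$ and $G=\sum_{|M|=n}f[M]$ are fixed by $\pi$. Hence
\eqref{pie} and \eqref{E} give
\[
h_1-h_0=kE_1-\frac{nk}{l+1}G+\pi(\gamma)^2-\gamma^2 .
\]
Apply $\pi^{-1}$ and subtract. Since $\pi^2(\gamma)=\gamma$, we obtain
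\[
2h_0-h_1-h_{-1}=k(E_0-E_1)+2\bigl(\gamma^2-\pi(\gamma)^2\bigr).
\]
The last term is $kc_0$. Indeed both vanish for $l=2n$, while
$\pi(\gamma)=k/2-\gamma$ and $c_0=2\gamma-k/2$ for $l=2n+1$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.9]{NY2}}]
Theorem \ref{main} remains true for the field $\BC(\alpha;f;\tau)$.
\end{thm}

\begin{proof}
As before we need only treat $s=s_0$, and by Theorem \ref{main} we need only
show that $k\,s(\tau_j)'/s(\tau_j)=s(h_j)$. For $j\ne0$ this says $s(h_j)=h_j$,
which is Proposition \ref{inv} conjugated by $\pi^j$. Next,
Lemma \ref{lem}\,(2) gives $s(Q_0)=Q_0+2g_0\alpha_0/f_0$. Applying $s$ to
Proposition \ref{lap}, we conclude that $s(h_0)=h_0+kg_0\alpha_0/f_0$. Therefore
\[
k\frac{s(\tau_0)'}{s(\tau_0)}
=kQ_0+k\frac{g_0\alpha_0}{f_0}+h_1+h_{-1}-h_0
=h_0+k\frac{g_0\alpha_0}{f_0}=s(h_0).\qedhere
\]
\end{proof}

\appendix
\section{The invariant $R$ for small $l$}

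With $z=f_0(f_1-f_l)+\alpha_0$, the invariant of Lemma \ref{lem} takes the
following values.
\begin{align*}
A^{(1)}_2:\quad&R=0,&
A^{(1)}_3:\quad&R=\tfrac k2-\alpha_2-z,\\
A^{(1)}_4:\quad&R=f_3-f_2,&
A^{(1)}_5:\quad&R=f_3(f_4-f_2)+\tfrac k2-\alpha_2-\alpha_4-z.
\end{align*}

\end{document}
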